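\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fr}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}

\title[Maximal distorted length functions]{Maximal exponentially distorted length functions on arbitrary connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Length function, exponential distortion, connected Lie group, nilshadow, exponential radical, quasimorphism}
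\subjclass[2020]{20F65, 22E15, 22E30}

\begin{document}

\begin{abstract}
For every connected real Lie group and every compactly generated closed subgroup we find an explicit asymptotic decomposition of the maximal length function exponentially distorted on that subgroup. Aristov obtained such a decomposition when the group is complex and linear and the subgroup is connected, normal, and intermediate between the exponential and nilpotent radicals. We remove all these assumptions. The general formula contains terms of power, logarithmic and doubly logarithmic growth and, for non-linear groups, may involve quasimorphisms. It is determined by two ideals of the nilshadow and a set of simple factors, and these data form a complete invariant of the length function.
\end{abstract}

\maketitle

Let $G$ be a connected Lie group and $H$ a compactly generated closed subgroup with word length $|\cdot|_H$. Following Aristov \cite{Ar}, we call a length function $\ell$ on $G$ \emph{exponentially distorted} on $H$ if $\ell(h)\lesssim\log(1+|h|_H)$ for $h\in H$. In this paper we determine how large such a function can be on the rest of the group.

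For trivial $H$ the question is about the word length of $G$. Its behaviour is governed by the exponential radical, studied by Osin \cite{Os} and Cornulier \cite{Co08}, and for linear complex groups it is decomposed explicitly in \cite{Ar19}. The closest earlier result is the main theorem of \cite{Ar}. There $G$ is complex and linear, and $H$ is a normal integral subgroup that contains the exponential radical and is contained in the nilpotent radical. Under these assumptions the theorem gives a three-term decomposition of the maximal length function exponentially distorted on $H$. This decomposition is applied to algebras of analytic functionals in \cite{Ar22,Ar25}. An extension to real groups is anticipated in the introduction of \cite{Ar}.

Our main result, Theorem~\ref{main}, answers the question for all pairs $(G,H)$. The group may be real and non-linear. The subgroup need not be connected, normal or solvable, and no relation to the radicals is required. We attach to $g\in G$ a vector $\xi$ in the Lie algebra $\fr u$ of a nilpotent group $U$, together with the sizes $\kappa_1,\dots,\kappa_k$ of its non-compact simple components. We attach to $H$ two ideals $\fr e_H\subset\fr m_H$ of $\fr u$ and a set $I_H\subset\{1,\dots,k\}$. The maximal length function is then equivalent to
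\begin{multline*}
|\exp\xi|_{U/\exp\fr m_H}+\log(1+\dist(\xi,\fr e_H))+\log(1+\log(1+|\xi|))\\
+\sum_{i\notin I_H}\kappa_i+\sum_{i\in I_H}\log(1+\kappa_i).
\end{multline*}
In the setting of \cite{Ar} we have $\fr e_H=0$, $I_H=\varnothing$ and $\fr m_H=\Lie H$. The formula is the substance of the theorem, since the mere existence of a maximal function follows by taking the supremum of all suitably normalized exponentially distorted ones. The formula also shows when the distortion can be made strict, which is not always possible.

The proof does not use the Banach PI-algebras of \cite{Ar}. We first replace $G$ by a group whose Levi subgroup has finite centre, using the Guichardet--Wigner quasimorphisms \cite{GW,BIW}. Coordinates come from the nilshadow of Auslander and Green \cite{AG}. The estimates by contraction and the passage from $\mathrm{SL}_2$ to a simple group are quantitative forms of arguments of Cornulier \cite{Co09}, and the lifting of words from a nilpotent quotient follows \cite[Lemma~5.2]{Co08}. The remaining step is to factor out all the directions that a given length function distorts and to show that $H$ becomes central up to a bounded error.

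There are two sections. In \S\,\ref{sec:constr} we introduce the coordinates and the invariants of $H$, and construct a length function exponentially distorted on $H$. In \S\,\ref{sec:dec} we prove that this function is maximal, give examples, and decide when two subgroups lead to equivalent functions (Proposition~\ref{compare}).

\section{A construction of exponentially distorted length functions}
\label{sec:constr}

\subsection*{Conventions}

Complex Lie groups are regarded as real ones. A subset of a locally compact group is \emph{bounded} if it is relatively compact. A \emph{length function} is a locally bounded function $\ell\ge0$ such that $\ell(gh)\le\ell(g)+\ell(h)$. It is \emph{symmetric} if $\ell(g^{-1})=\ell(g)$. We write $\varphi_1\lesssim\varphi_2$ if $\varphi_1\le c\varphi_2+c$ for some constant $c$, and $\varphi_1\simeq\varphi_2$ if each function dominates the other in this sense.

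For a compactly generated group $H$ we denote by $|\cdot|_H$ the word length with respect to a compact symmetric generating neighbourhood of the identity. It dominates all length functions on $H$. On a connected Lie group it is equivalent to the distance from the identity in a left-invariant Riemannian metric. Put
$$
f_1(t)=\log(1+t),\qquad f_2=f_1\circ f_1 .
$$
Both functions are increasing and subadditive, and $f_j(c(1+t)^c)\lesssim f_j(t)$ for every $c>0$. Thus $\ell$ is exponentially distorted on $H$ if $\ell\lesssim f_1(|\cdot|_H)$ on $H$. The distortion is \emph{strict} if $\ell\simeq f_1(|\cdot|_H)$ on $H$.

If $U$ is a simply connected nilpotent Lie group, then $|\exp\xi|_U\simeq\sum_j|t_j|^{1/w_j}$, where $t_j$ are the coordinates of $\xi$ in a basis adapted to the lower central series and $w_j$ are the corresponding depths \cite{Gu}. In particular,
\begin{equation}\label{nilp}
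f_1(|\exp\xi|_U)\simeq f_1(|\xi|).
\end{equation}

\subsection*{Split models}

\begin{df}
A Lie group $\Gamma$ is \emph{split} if $\Gamma=B\rtimes L$, where $B$ is simply connected and solvable, and $L$ is an almost direct product of a compact connected group and connected non-compact simple groups $S_1,\dots,S_k$ with finite centres.

A \emph{model} of a connected Lie group $G$ is a continuous proper map $\Phi$ from $G$ to a split group $\Gamma$ such that $\Phi(1)=1$ and
\begin{equation}\label{model}
\Phi(gh)\in\Phi(g)\Phi(h)C\quad(g,h\in G),\qquad \Gamma=\Phi(G)C .
\end{equation}
Here $C$ is a compact symmetric subset of an integral subgroup $V\subset B$ that is central in $\Gamma$.
\end{df}

The identity map of a split group is a model. For the general case recall that a \emph{quasimorphism} is a map $q$ from a group to a finite-dimensional real vector space for which $q(gh)-q(g)-q(h)$ is bounded. It lies at bounded distance from a \emph{homogeneous} one, i.e., one satisfying $q(g^n)=nq(g)$ for $n\in\mathbb Z$. A homogeneous quasimorphism is additive on commuting elements. We use the following known fact \cite{GW}, \cite[\S\,7]{BIW}: if the centre of a simply connected simple Lie group is infinite, then it has rank one, and the group admits a continuous homogeneous real quasimorphism that does not vanish on the centre.

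\begin{pr}\label{exmodel}
Every connected Lie group $G$ has a model that maps the nilradical of $G$ homomorphically into the nilradical of $B$. If the Levi subgroups of $G$ have finite centre, in particular if $G$ is complex or linear, then the model can be taken to be the quotient homomorphism by a central torus.
\end{pr}
\begin{proof}
Suppose first that the Levi subgroups have finite centre. The maximal compact subgroup of the nilradical of $G$ is a normal torus, hence a central one. Let $\Gamma$ be the quotient by this torus, $R$ the radical of $\Gamma$ and $N_0$ its nilradical. Then $N_0$ is simply connected and $R/N_0$ is central in $\Gamma/N_0$. Write $R/N_0$ as the product of a vector group and a torus, and let $B$ be the preimage of the vector group. Then $B$ is simply connected and normal in $\Gamma$, and $R=B\rtimes T$, where the torus $T$ is a maximal compact subgroup of $R$.

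A compact group of automorphisms preserves some Levi subalgebra \cite{Mo}. So $T$ normalizes a Levi subgroup $S$, and it centralizes $S$ because $T\subset R$. Put $L=TS$. The group $L\cap R=T(S\cap R)$ is compact, since $S\cap R$ lies in the finite centre of $S$. As $B$ has no non-trivial compact subgroups, $L\cap B=\{1\}$ and $\Gamma=B\rtimes L$.

In general write $G=\wt G/\Pi$, where $\wt G=\wt R\rtimes\wt S$ is a Levi decomposition of the universal covering group. The simple factors of $\wt S$ with infinite centre give a continuous homogeneous quasimorphism $q\colon\wt S\to\R^r$ that maps the centre of $\wt S$ onto a lattice with finite kernel. Let $Z_0$ consist of the central elements of $\wt S$ that act trivially on $\wt R$. It has finite index in the centre, because a connected semisimple matrix group has finite centre. Define
$$
\Phi_1\colon\wt G\to\Gamma_1:=(\wt R\rtimes\wt S/Z_0)\times\R^r,\qquad (x,s)\mapsto(x,\,sZ_0,\,q(s)).
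$$
Since $q(sz)=q(s)+q(z)$ for $z\in Z_0$, this map is proper and satisfies \eqref{model} with $C$ a ball in $\R^r$.

If $\pi\in\Pi$, then the $\wt S$-component of $\pi$ is central in $\wt S$. Hence $\Phi_1(\pi)$ is central and $\Phi_1(g\pi)=\Phi_1(g)\Phi_1(\pi)$ for all $g$. So $\Phi_1(\Pi)$ is a discrete central subgroup, and $\Phi_1$ induces a continuous proper map $G\to\Gamma_1/\Phi_1(\Pi)$ satisfying \eqref{model}. The Levi subgroups of the target have finite centre, and we compose with the quotient homomorphism from the first part of the proof. The images of $\R^r$ and of the nilradical of $\wt G$ lie in $N_0\subset B$, and $\Phi_1$ is a homomorphism on $\wt R$. This gives all the required properties.
\end{proof}

\begin{lm}\label{transfer}
Let $\Phi\colon G\to\Gamma$ be a model. If $\ell'$ is a length function on $\Gamma$, then $\ell'\circ\Phi+c$ is a length function on $G$ for some constant $c$. Every length function on $G$ is equivalent to one of this form.
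\end{lm}
\begin{proof}
For the first assertion take $c=\sup_C\ell'$. For the second, choose a map $\sigma\colon\Gamma\to G$ such that $\gamma\in\Phi(\sigma(\gamma))C$. It is locally bounded since $\Phi$ is proper. If $\Phi(g')\in\Phi(g)C^4$, then $\Phi(g^{-1}g')\in C^5$, so $g^{-1}g'$ lies in a fixed compact set. This applies to the pair $\sigma(\gamma_1)\sigma(\gamma_2)$, $\sigma(\gamma_1\gamma_2)$ and to the pair $g$, $\sigma(\Phi(g))$. Hence, for a length function $\ell$ on $G$ and a large constant $c'$, the function $\ell'=\ell\circ\sigma+c'$ is a length function and $\ell'\circ\Phi-\ell$ is bounded.
\end{proof}

From now on a model $\Phi\colon G\to\Gamma=B\rtimes L$ is fixed.

\subsection*{The nilshadow}

We recall the construction of \cite{AG} in an $L$-equivariant form. Let $\fr n$ be the nilradical of $\fr b=\Lie B$ and $N=\exp\fr n$. Every derivation of $\fr b$ takes values in $\fr n$, and the finite-dimensional representations of $L$ are completely reducible. So $\fr b=\fr c+\fr n$, where $\fr c$ is a Cartan subalgebra of the algebra of $L$-fixed vectors in $\fr b$.

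For $X\in\fr c$ let $\delta(X)$ be the semisimple part of $\ad X$ on $\fr b$. The weight decomposition of $\fr b_\CC$ under the nilpotent algebra $\fr c$ shows that $\delta$ is linear and that its values are commuting derivations. They annihilate $\fr c$ and commute with $L$. Since $\ker\delta=\fr c\cap\fr n$, we can extend $\delta$ to $\fr b$ by zero on $\fr n$. It then integrates to a homomorphism $\tau\colon B\to\Aut B$. Let $D$ be the closure of $\tau(B)$ and put
$$
\wh L=L\times D,\qquad \wh\Gamma=B\rtimes\wh L,\qquad U=\{b\,\tau(b)^{-1}:b\in B\}\subset\wh\Gamma .
$$
The group $D$ is connected and acts on $\fr b_\CC$ diagonalizably.

\begin{lm}\label{shadow}
\emph{(1)} $U$ is a simply connected nilpotent normal subgroup, and $\wh\Gamma=U\rtimes\wh L$. Its Lie algebra $\fr u$ contains $\fr n$, and $\wh\Gamma$ acts trivially on $\fr u/\fr n$.

\emph{(2)} Every $\Gamma$-invariant subspace $\fr j\subset\fr u$ is $\wh\Gamma$-invariant, and every $\Gamma$-fixed vector in $\fr u/\fr j$ is $\wh\Gamma$-fixed.
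\end{lm}
\begin{proof}
(1) The connected group $\wh L$ acts trivially on $\fr b/\fr n$, so $\tau$ is $\wh L$-invariant. Therefore $b\,y\mapsto\tau(b)y$ is a homomorphic retraction of $\wh\Gamma$ onto $\wh L$. Its kernel is $U$, which is diffeomorphic to $B$. The solvable algebra $\fr u$ is spanned by $\fr n$ and the vectors $X-\delta(X)$ with $X\in\fr c$. All these vectors are $\ad$-nilpotent, so $\fr u$ is nilpotent. Finally, $[\Lie\wh\Gamma,\fr u]\subset[\Lie\wh\Gamma,\fr b]\subset\fr n$.

(2) For $X\in\fr c$ the Jordan decomposition of $\ad X$ on $\fr u$ is $\ad\delta(X)+\ad(X-\delta(X))$. Hence $\ad\delta(X)$ is a polynomial in $\ad X$ without constant term. It remains to note that $\exp\delta(\fr c)$ is dense in $D$ and $\wh\Gamma=\Gamma D$.
\end{proof}

The subspaces in (2) will be called \emph{invariant ideals}. By (2), the subgroup $V\subset N$ is central in $\wh\Gamma$. For $u=b\,\tau(b)^{-1}$ we write $\tau(u)$ in place of $\tau(b)$. This is an $\wh L$-invariant homomorphism $U\to D$, trivial on $N$. Every $\gamma\in\Gamma$ has a unique expression
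\begin{equation}\label{coord}
\gamma=u\,y,\qquad u=\exp\xi,\qquad y=\tau(u)\,l\qquad(\xi\in\fr u,\ l\in L),
\end{equation}
and all pairs $(\xi,l)$ occur. We regard $u,y,\xi,l$ as functions of $\gamma$. Note that $y\circ\Phi$ and $\Ad\circ\,\Phi$ are homomorphisms. Also, $U$ acts trivially on the factors of the flag $\Lie\wh\Gamma\supset\fr u\supset[\fr u,\fr u]\supset\cdots$. So $\Ad(uy)$ and $\Ad y$ have the same eigenvalues on any subquotient of $\Lie\wh\Gamma$ preserved by both $u$ and $y$.

\begin{lm}\label{conj}
Let $Q\rtimes F$ be a semidirect product, where $Q$ is a simply connected nilpotent Lie group. For $y\in F$ let $\fr q^y\subset\Lie Q$ be the generalized eigenspace of $y$ with eigenvalue $1$. Then every element of $Qy$ is conjugate under $Q$ to an element of $\exp(\fr q^y)\,y$.
\end{lm}
\begin{proof}
Let $\exp\fr a$ be the last non-trivial term of the lower central series of $Q$. By induction on the nilpotency class we can assume that the element is $\exp(A)\,q_0y$ with $A\in\fr a$ and $q_0\in\exp\fr q^y$. Conjugation by $\exp A'$, where $A'\in\fr a$, adds $(1-y)A'$ to $A$. Now use $\fr a=(\fr a\cap\fr q^y)+(1-y)\fr a$.
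\end{proof}

\subsection*{Two facts on linear groups}

Both parts of the next lemma are classical; the first goes back to Conze and Guivarc'h \cite{CG}.

\begin{lm}\label{linear}
Let $\Lambda$ be a subgroup of $\mathrm{GL}_d(\R)$.

\emph{(A)} If all eigenvalues of all elements of $\Lambda$ have modulus $1$ and $\Sigma\subset\Lambda$ is bounded, then the norms of the elements of $\Sigma^n$ are $O(n^d)$.

\emph{(B)} If $\Lambda$ is closed and compactly generated, and all its cyclic subgroups are bounded, then $\Lambda$ is compact.
\end{lm}
\begin{proof}
(A) On an irreducible subquotient of $\CC^d$ the group $\Lambda$ spans the full matrix algebra, by Burnside's theorem. Its traces there are bounded and the trace form is non-degenerate, so its image is bounded. Thus $\Lambda$ is conjugate to a group of block triangular matrices with unitary diagonal blocks. Split each factor of a product of length $n$ into its block diagonal and strictly triangular parts. The terms with at least $d$ strictly triangular factors vanish, and the estimate follows.

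(B) A non-compact connected Lie group contains a closed copy of $\R$. So the identity component $\Lambda^0$ is compact, and hence real algebraic. The quotient of its normalizer by $\Lambda^0$ is therefore linear. Thus $\Lambda/\Lambda^0$ is a finitely generated linear torsion group, and it is finite by Schur's theorem.
\end{proof}

\subsection*{Invariants of a subgroup}

Let $H$ be a compactly generated closed subgroup of $G$. We say that $\gamma$ \emph{contracts} a vector $Y$ if $(\Ad\gamma)^nY\to0$ as $n\to+\infty$. Put $\fr s_i=\Lie S_i$.

\begin{df}\label{inv}
(1) $I_H$ is the set of indices $i$ such that $\Ad l(\Phi(h))$ has an eigenvalue of modulus different from $1$ on $\fr s_i$ for some $h\in H$.

(2) $\fr e_H$ is the smallest invariant ideal containing every vector of $\fr u$ that is contracted by some element of $\Phi(H)$. We put $\fr e=\fr e_G$.

(3) $\fr m_H$ is the smallest invariant ideal $\fr m\supset\fr e$ such that $\xi(\Phi(H))$ has bounded image in $\fr u/\fr m$. We put $M_H=\exp\fr m_H$.
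\end{df}

The condition in (3) holds for $\fr u$ and is preserved by finite intersections, so $\fr m_H$ exists. Lemma~\ref{shadow}(1) gives $\fr e_H\subset\fr e\subset\fr n$. All eigenvalues of the elements of $\Phi(H)$ on $\fr u/\fr e_H$ have modulus $1$, and hence the same holds for $y(\Phi(H))$.

For a weight $\chi$ of $D$ on $\fr u_\CC$ put $\alpha_\chi(\xi)=\log|\chi(\tau(\exp\xi))|$. This is a linear functional on $\fr u$ vanishing on $\fr n$.

\begin{lm}\label{invprop}
\emph{(1)} Let $i\in I_H$. Then $S_i$ acts trivially on $\fr u/\fr e_H$. Moreover, there are $h\in H$, $b\in B$ and a non-zero nilpotent $Y\in\fr s_i$ such that $\Phi(h)$ contracts $(\Ad b)Y$.

\emph{(2)} If $\chi$ occurs in $(\fr u/\fr e_H)_\CC$, then $\alpha_\chi$ vanishes on $\xi(\Phi(H))$ and on $\fr m_H$.

\emph{(3)} The image of $\wh L$ in $\mathrm{GL}(\fr u/\fr e)$ is bounded, and all the $S_i$ act trivially on $\fr u/\fr e$.
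\end{lm}
\begin{proof}
(1) Choose $h$ such that $\Phi(h)=uy$ and $y$ has an eigenvalue of modulus less than $1$ on $\fr s_i$. Grade the Lie algebra $\Lie\wh\Gamma$ by the logarithms of the moduli of the eigenvalues of $\Ad y$. Take a non-zero homogeneous $Y\in\fr s_i$ of negative degree; it is nilpotent. Since $\fr u/\fr e_H$ is concentrated in degree $0$, it is annihilated by $Y$, and hence by the simple algebra $\fr s_i$.

By Lemma~\ref{conj}, $\Phi(h)=v\,u_0y\,v^{-1}$, where $v\in U$ and $\log u_0$ has degree $0$. The operator $\Ad(u_0y)$ preserves each homogeneous component and has the same eigenvalues there as $\Ad y$. So $\Phi(h)$ contracts $(\Ad v)Y$. If $v=b\,\tau(b)^{-1}$, this vector equals $(\Ad b)Y$ because $D$ commutes with $L$.

(2) Let $\Phi(h)=u\,\tau(u)\,l$. The $\chi$-weight space in $(\fr u/\fr e_H)_\CC$ is $L$-invariant. On it $|\det l|=1$, since $L$ has no non-trivial continuous homomorphisms to $\R$. Also $|\det(\tau(u)l)|=1$, and therefore $|\chi(\tau(u))|=1$. Thus $\ker\alpha_\chi$ contains $\xi(\Phi(H))$. It contains $\fr n$, so it is an invariant ideal containing $\fr e$. Hence it contains $\fr m_H$.

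(3) Apply (1) and (2) to $H=G$. As $\Gamma=\Phi(G)C$ with $C\subset N$, every index belongs to $I_G$, and every weight of $D$ on $(\fr u/\fr e)_\CC$ is unitary.
\end{proof}

\subsection*{The construction}

For an invertible operator $A$ on a Euclidean space, let $\|A\|$ denote the maximum of $1$ and the operator norms of $A$ and $A^{-1}$. In the coordinates \eqref{coord} put
$$
\kappa_i(\gamma)=\log\bigl\|\Ad l|_{\fr s_i}\bigr\| .
$$
This is a length function on $\Gamma$. By the Cartan decomposition, its restriction to $S_i$ is equivalent to $|\cdot|_{S_i}$.

For an invariant ideal $\fr j$ choose a Euclidean norm on $\fr u/\fr j$. Let $d_{\fr j}(u)$ be the corresponding left-invariant Riemannian distance from the identity to the image of $u$ in $U/\exp\fr j$, and put $\|y\|_{\fr j}=\|\Ad y|_{\fr u/\fr j}\|$. Then $d_{\fr j}(yuy^{-1})\le\|y\|_{\fr j}\,d_{\fr j}(u)$. The function $w(uy)=d_{\fr j}(u)+\|y\|_{\fr j}$ is at least $1$ and satisfies
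$$
w(u_1y_1u_2y_2)\le d_{\fr j}(u_1)+\|y_1\|_{\fr j}\,w(u_2y_2)\le w(u_1y_1)\,w(u_2y_2).
$$
Hence $\lambda_{\fr j}=\log w$ is a length function on $\Gamma$. By \eqref{nilp},
\begin{equation}\label{lambda}
\lambda_{\fr j}(\gamma)\simeq f_1(\dist(\xi,\fr j))+\log\|y\|_{\fr j}.
\end{equation}
By Lemma~\ref{invprop}(3), the norm on $\fr u/\fr m_H$ can be taken $\wh L$-invariant. With this choice
\begin{equation}\label{mupsi}
\mu(\gamma)=d_{\fr m_H}(u),\qquad
\psi=\lambda_{\fr e_H}+f_1\circ\lambda_0+\sum_{i\notin I_H}\kappa_i+\sum_{i\in I_H}f_1\circ\kappa_i
\end{equation}
are length functions on $\Gamma$.

We call a length function $\ell$ on $\Gamma$ \emph{admissible} if $\ell(\Phi(h))\lesssim f_1(|h|_H)$ on $H$.

\begin{pr}\label{admiss}
The length functions $\mu$ and $\psi$ are admissible.
\end{pr}
\begin{proof}
The function $\mu$ is bounded on $\Phi(H)$ by the definition of $\fr m_H$. By Lemma~\ref{transfer}, every length function $\ell$ on $\Gamma$ satisfies $\ell(\Phi(h))\lesssim|h|_H$, so $f_1\circ\ell$ is admissible. This covers the second and fourth terms of $\psi$. The functions $\kappa_i$ with $i\notin I_H$ are admissible by Lemma~\ref{linear}(A).

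It remains to treat $\lambda_{\fr e_H}$. Let $|h|_H=n\ge1$. By \eqref{model}, $\Phi(h)=u_1y_1\cdots u_ny_n$, where the factors $u_jy_j$ belong to a fixed bounded subset of $\Phi(H)C$. Then $y_j\in y(\Phi(H))$, and Lemma~\ref{linear}(A) gives $\|y_1\cdots y_j\|_{\fr e_H}=O(n^d)$ for $j\le n$, where $d=\dim\fr u$. Therefore
$$
d_{\fr e_H}(u(\Phi(h)))\le\sum_{j=1}^n\|y_1\cdots y_{j-1}\|_{\fr e_H}\,d_{\fr e_H}(u_j)=O(n^{d+1}),
$$
and so $\lambda_{\fr e_H}(\Phi(h))\lesssim f_1(n)$.
\end{proof}

\section{The decomposition of a maximal length function}
\label{sec:dec}

For $\gamma\in\Gamma$ written as in \eqref{coord} put
\begin{multline}\label{phi}
\varphi_H(\gamma)=|uM_H|_{U/M_H}+f_1(\dist(\xi,\fr e_H))+f_2(|\xi|)\\
+\sum_{i\notin I_H}\kappa_i(\gamma)+\sum_{i\in I_H}f_1(\kappa_i(\gamma)).
\end{multline}

\begin{thm}\label{main}
Let $G$ be a connected Lie group, $\Phi$ a model of $G$, and $H$ a compactly generated closed subgroup of $G$.

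\emph{(A)} If a length function $\ell$ on $G$ is exponentially distorted on $H$, then $\ell\lesssim\varphi_H\circ\Phi$.

\emph{(B)} The function $\varphi_H\circ\Phi$ is equivalent to a symmetric length function on $G$ that is exponentially distorted on $H$ and vanishes only at the identity.

\emph{(C)} A length function on $G$ strictly exponentially distorted on $H$ exists if and only if $f_1(|h|_H)\lesssim\varphi_H(\Phi(h))$ on $H$. This condition holds whenever $H$ is contained in the nilradical of $G$.
\end{thm}

In particular, the equivalence class of $\varphi_H\circ\Phi$ does not depend on the model or on the other choices. The proof requires three lemmas.

\begin{lm}\label{equiv}
We have $\mu+\psi\simeq\varphi_H$ on $\Gamma$.
\end{lm}
\begin{proof}
The first term of \eqref{phi} is equivalent to $\mu$, and the others are dominated by $\psi$ in view of \eqref{lambda}. For the converse, note that for every invariant ideal $\fr j$
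$$
\log\|y\|_{\fr j}\lesssim\sum_i\kappa_i(\gamma)+\sum_\chi|\alpha_\chi(\xi)|,
$$
where $i$ runs over the factors acting non-trivially on $\fr u/\fr j$ and $\chi$ over the weights of $D$ on $(\fr u/\fr j)_\CC$.

Let $\fr j=\fr e_H$. By Lemma~\ref{invprop}, only indices $i\notin I_H$ occur, and each $\alpha_\chi$ defines a homomorphism $U/M_H\to\R$. So $|\alpha_\chi(\xi)|\lesssim|uM_H|_{U/M_H}$, and \eqref{lambda} gives $\lambda_{\fr e_H}\lesssim\varphi_H$.

Let $\fr j=0$. Since every $\alpha_\chi$ vanishes on $\fr e_H\subset\fr n$, we get
$$
\lambda_0(\gamma)\lesssim f_1(|\xi|)+\sum_{i=1}^k\kappa_i(\gamma)+\dist(\xi,\fr e_H).
$$
Applying $f_1$, we obtain $f_1\circ\lambda_0\lesssim\varphi_H$.
\end{proof}

A path $p\colon\R\to Q$ in a simply connected nilpotent Lie group is called \emph{polynomial} if $\log p(t)$ is a polynomial in $t$.

\begin{lm}\label{directions}
Let $\ell$ be a symmetric length function on a simply connected nilpotent Lie group $Q$. For $f\in\{f_1,f_2\}$ put
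$$
\fr d_f=\{Y\in\Lie Q:\ \ell(\exp tY)\lesssim f(|t|)\text{ for }t\in\R\}.
$$

\emph{(A)} The set $\fr d_f$ is a subalgebra, and $\ell(\exp Y)\lesssim f(|Y|)$ on $\fr d_f$.

\emph{(B)} If a non-constant polynomial path $p$ satisfies $p(0)=1$ and $\ell(p(t))\lesssim f(|t|)$, then $\fr d_f\ne0$.
\end{lm}
\begin{proof}
(A) Let $\fr a_1\supset\fr a_2\supset\cdots$ be the lower central series of the subalgebra generated by $\fr d_f$. We prove that $\ell(\exp Y)\lesssim f(|Y|)$ on $\fr a_j$ by descending induction on $j$. The case $j=1$ gives both assertions.

The space $\fr a_j/\fr a_{j+1}$ has a basis represented by iterated brackets $W_1,\dots,W_m$, each formed from $j$ elements of $\fr d_f$. If $W_s$ is formed from $Y_1,\dots,Y_j$, let $c_s(t)$ be the corresponding group commutator of $\exp tY_1,\exp Y_2,\dots,\exp Y_j$. This is a polynomial path congruent to $\exp tW_s$ modulo $\exp\fr a_{j+1}$, and $\ell(c_s(t))\lesssim f(|t|)$. So for $Y\in\fr a_j$ we have
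$$
\exp Y=c_1(t_1)\cdots c_m(t_m)\exp Y',
$$
where the $t_s$ depend linearly on $Y$, and $Y'\in\fr a_{j+1}$ depends polynomially on $Y$. The induction hypothesis now gives the estimate.

(B) Among the paths with the stated properties choose one, $p$, lying in the deepest possible term of the lower central series of $Q$. For a fixed $v\in Q$ the path $p(t)vp(t)^{-1}v^{-1}$ is polynomial, starts at $1$, satisfies the same estimate and lies deeper. So it is constant, which means that $p$ is central. If $\deg p>1$, then $p(t+1)p(t)^{-1}p(1)^{-1}$ is a central path with the same properties and of degree $\deg p-1$. Repeating this step, we reach a path $\exp tY$ with $Y\ne0$.
\end{proof}

\begin{lm}\label{simple}
Let $\ell$ be a length function on $S_i$. If $\ell(\exp tY)\lesssim f_2(|t|)$ for some non-zero nilpotent $Y\in\fr s_i$, then $\ell\lesssim f_1\circ\kappa_i$ on $S_i$.
\end{lm}
\begin{proof}
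By the Jacobson--Morozov theorem, there is a homomorphism $\mathrm{SL}_2(\R)\to\Ad S_i$ whose differential sends $E_{12}$ to $Y$. Let $X$ be the image of $E_{11}-E_{22}$. We have
$$
\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix}\in \mathrm{SO}(2)\begin{pmatrix}1&2\sinh s\\0&1\end{pmatrix}\mathrm{SO}(2).
$$
Since the centre of $S_i$ is finite, it follows that $\ell(\exp sX)\lesssim f_2(2|\sinh s|)\lesssim f_1(|s|)$.

The operator $\ad X$ is diagonalizable over $\R$, so $X\in\fr a$ for some Cartan decomposition $S_i=K_i\exp(\fr a)K_i$ with $K_i$ compact. The Weyl group acts irreducibly on $\fr a$, so $\fr a$ has a basis of conjugates of $X$. Hence $\ell(\exp A)\lesssim f_1(|A|)$ on $\fr a$. Finally, $\kappa_i(k\exp(A)k')\simeq|A|$ for $k,k'\in K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(A) By Lemmas~\ref{transfer} and~\ref{equiv}, it suffices to prove that $\ell\lesssim\mu+\psi$ for every admissible length function $\ell$ on $\Gamma$. Since $\Phi(h)^{-1}\in\Phi(h^{-1})C$, composition with inversion preserves admissibility. Adding $\psi$ and then symmetrizing, we can assume by Proposition~\ref{admiss} that $\ell$ is symmetric and $\ell\ge\psi$.

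Apply Lemma~\ref{directions}(A) to the restriction of $\ell$ to $N$. The subspaces $\fr d_{f_1}$ and $\fr d_{f_2}$ of $\fr n$ are $\Gamma$-invariant, so they are invariant ideals. Put $\fr d=\fr d_{f_1}$.

\smallskip
\emph{Step 1. Contracted directions.} Suppose that $g\in G$ and $\Phi(g)$ contracts $Y\in\Lie\Gamma$. The convergence is exponential, so $|t(\Ad\Phi(g))^nY|\le1$ for some non-negative integer $n\lesssim f_1(|t|)$. As $\Ad\circ\,\Phi$ is a homomorphism,
$$
\exp tY=\Phi(g^n)^{-1}\exp\bigl(t(\Ad\Phi(g))^nY\bigr)\,\Phi(g^n).
$$
We always have $\ell(\Phi(g^n))\lesssim n$, and for $g\in H$ we have $\ell(\Phi(g^n))\lesssim f_1(n)$. So $\ell(\exp tY)\lesssim f_1(|t|)$ in general, and $\ell(\exp tY)\lesssim f_2(|t|)$ if $g\in H$. It follows that
\begin{equation}\label{incl}
\fr e\subset\fr d,\qquad \fr e_H\subset\fr d_{f_2}.
\end{equation}
Together with Lemmas~\ref{invprop}(1) and~\ref{simple}, the same estimate shows that $\ell\lesssim f_1\circ\kappa_i$ on $S_i$ for $i\in I_H$. For the other indices we have $\ell\lesssim|\cdot|_{S_i}\simeq\kappa_i$ on $S_i$.

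\smallskip
\emph{Step 2. Passage to a quotient.} Put $S=S_1\cdots S_k$ and $J=\exp(\fr d)S$. By Lemma~\ref{invprop}(3) and \eqref{incl}, $[\fr s_i,\fr b]=[\fr s_i,\fr u]\subset\fr d$. So $J$ is a closed normal subgroup of $\Gamma$.

For $\xi\in\fr d$ let $\xi'$ be a vector of least norm in $\xi+\fr e_H\subset\fr d$. Then $\exp\xi=\exp\xi'\exp\eta$, where $\eta\in\fr e_H$ and $|\eta|$ is bounded by a polynomial in $|\xi|$. Lemma~\ref{directions}(A) and \eqref{incl} give
$$
\ell(\exp\xi)\lesssim f_1(\dist(\xi,\fr e_H))+f_2(|\xi|)\qquad(\xi\in\fr d).
$$
Combining this with the estimates on the groups $S_i$ and with \eqref{lambda}, we get $\ell\lesssim\psi$ on $J$.

Define $\bar\ell(\gamma J)=\inf_{j\in J}\ell(\gamma j)$. This is a symmetric length function on $P=\Gamma/J$. For $\gamma\in\Gamma$ and $j\in J$ we have $\ell(\gamma)\le\ell(\gamma j)+\ell(j^{-1})$ and
$$
\ell(j^{-1})\lesssim\psi(j^{-1})\le\psi((\gamma j)^{-1})+\psi(\gamma)\le\ell(\gamma j)+\psi(\gamma).
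$$
Taking the infimum over $j$, we obtain
\begin{equation}\label{quot}
\ell(\gamma)\lesssim\bar\ell(\gamma J)+\psi(\gamma)\quad\text{on }\Gamma .
\end{equation}
By \eqref{lambda}, $\psi(\exp Y)\lesssim f_1(|Y|)$ on $\fr n$. So \eqref{quot} implies that
\begin{equation}\label{nodir}
\text{if $Y\in\fr n/\fr d$ and $\bar\ell(\exp tY)\lesssim f_1(|t|)$, then $Y=0$.}
\end{equation}

We next describe $P$. Put $\fr q=\fr u/\fr d$ and $Q=U/\exp\fr d$. Let $T$ be the closure of the image of $D$ in $\Aut Q$, and let $\bar\tau\colon Q\to T$ be induced by $\tau$. By Lemma~\ref{invprop}(3), the group $K=(L/S)\times T$ is compact and acts on $Q$. The natural homomorphism $\wh\Gamma\to\wh P:=Q\rtimes K$ has dense image and identifies $P$ with the closed normal subgroup
$$
\{q\,\bar\tau(q)\,k:\ q\in Q,\ k\in L/S\}\subset\wh P .
$$
Let $\bar\Phi\colon H\to P$ be the composition of $\Phi$ with the quotient map. Then $\bar\ell(\bar\Phi(h))\lesssim f_1(|h|_H)$.

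Let $\fr z$ be the space of $P$-fixed vectors in $\fr q$. By Lemma~\ref{shadow}(2), $Z=\exp\fr z$ is central in $\wh P$. It contains the image of $V$, so $\bar\Phi$ induces a continuous homomorphism
$$
\theta\colon H\to\wh P/Z=(Q/Z)\rtimes K .
$$

\smallskip
\emph{Step 3. The image of $\theta$ is bounded.} Let $\Lambda$ be the closure of $\theta(H)$, let $\Omega$ be a compact neighbourhood of the identity in $\Lambda$, and let $\Sigma$ be the generating set that defines $|\cdot|_H$. The set $\theta(\Sigma)\cup\Omega$ generates an open dense subgroup of $\Lambda$, that is, all of $\Lambda$. Being real algebraic, $(Q/Z)\rtimes K$ is a closed matrix group.

Suppose that $\Lambda$ is not compact. By Lemma~\ref{linear}(B), some $x\in\Lambda$ generates an unbounded subgroup. By density and compactness, $\Omega x^{\pm1}\subset\theta(\Sigma^m)\Omega$ for some $m$. By induction,
$$
x^n\in\theta(\Sigma^{m|n|})\,\Omega\qquad(n\in\mathbb Z).
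$$
The elements of $K$ act semisimply. So Lemma~\ref{conj} shows that $x$ is a product of two commuting elements, one in $Q/Z$ and the other in a conjugate of $K$. The first is non-trivial; write it as $\exp(X)Z$ with $X\in\fr q\setminus\fr z$. Taking for $n$ the integer part of $t\in\R$, we conclude that
$$
\exp tX=\bar\Phi(h_t)\,w_t\,z_t,
$$
where $|h_t|_H\lesssim|t|$, the elements $w_t$ form a bounded subset of $\wh P$, and $z_t\in Z$.

Choose $g\in P$ such that $(\Ad g)X\ne X$ and consider the polynomial path
$$
p(t)=\exp(tX)\,g\exp(-tX)\,g^{-1}=\exp(tX)\exp(-t(\Ad g)X).
$$
It starts at $1$ and has non-zero derivative there. It lies in $\exp(\fr n/\fr d)$ by Lemma~\ref{shadow}(1). On the other hand,
$$
p(t)=\bar\Phi(h_t)\,(w_tgw_t^{-1})\,\bar\Phi(h_t)^{-1}g^{-1},
$$
and the elements $w_tgw_t^{-1}$ form a bounded subset of $P$. Hence $\bar\ell(p(t))\lesssim f_1(|t|)$. By Lemma~\ref{directions}(B) this contradicts \eqref{nodir}. Thus $\Lambda$ is compact.

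\smallskip
\emph{Step 4. The central directions.} By Step~3, we can write $\bar\Phi(h)=\exp(\zeta(h))\,w(h)$, where $\zeta(h)\in\fr z$ and $w(H)$ is bounded in $\wh P$. Since $Z$ is central, \eqref{model} shows that $\zeta$ is a quasimorphism. After a bounded change we can assume that $\zeta$ is homogeneous.

Let $\fr z_1$ be the linear span of $\zeta(H)$, with a basis $\zeta(h_1),\dots,\zeta(h_r)$, and put $Z_1=\exp\fr z_1$. The preimage of $\fr z_1$ in $\fr u$ is an invariant ideal containing $\fr e$, and $\xi(\Phi(H))$ is bounded modulo this ideal. So it contains $\fr m_H$. In other words, $Q/Z_1$ is a quotient of $U/M_H$.

Suppose that $z\in\fr z_1$, $k'\in K$ and $\exp(z)k'\in P$. Choose integers $n_j$ such that $|n_j|\lesssim|z|$ and $z-\sum n_j\zeta(h_j)$ lies in a fixed bounded set. Then $\exp(z)k'$ differs from $\bar\Phi(h_1^{n_1})\cdots\bar\Phi(h_r^{n_r})$ by a factor in a fixed bounded subset of $\wh P$. This factor belongs to the closed subgroup $P$. Therefore
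\begin{equation}\label{central}
\bar\ell(\exp(z)k')\lesssim f_1(|z|).
\end{equation}

Now let $\gamma\in\Gamma$ be arbitrary and write $\gamma J=q\,\bar\tau(q)\,k$. Fix a compact symmetric $K$-invariant neighbourhood $\Omega_Q$ of the identity in $Q$. Lifting a shortest word for $qZ_1$, we get
$$
q=q'\exp z,\qquad q'=q_1\cdots q_n,
$$
where $q_j\in\Omega_Q$, $z\in\fr z_1$ and $n\lesssim\mu(\gamma)$. Let $q'_j\in\Omega_Q$ be the image of $q_j$ under the automorphism $\bar\tau(q_1\cdots q_{j-1})^{-1}$. Since $\bar\tau$ is $K$-invariant,
$$
q'\bar\tau(q')=\bigl(q'_1\bar\tau(q'_1)\bigr)\cdots\bigl(q'_n\bar\tau(q'_n)\bigr),
$$
and so $\bar\ell(q'\bar\tau(q'))\lesssim n$. Also $\gamma J=q'\bar\tau(q')\exp(z)k'$ for some $k'\in K$. Thus \eqref{central} gives $\bar\ell(\gamma J)\lesssim n+f_1(|z|)$. Finally, by \eqref{nilp}, \eqref{lambda} and the inclusion $\fr e_H\subset\fr d$,
$$
f_1(|z|)\lesssim f_1(n+|q|_Q)\lesssim n+f_1(\dist(\xi,\fr d))\lesssim\mu(\gamma)+\psi(\gamma).
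$$
In view of \eqref{quot}, $\ell\lesssim\mu+\psi$. This proves (A).

\smallskip
(B) Put $\ell^*=(\mu+\psi)\circ\Phi$. Define $\ell(1)=0$ and $\ell(g)=\ell^*(g)+\ell^*(g^{-1})+c$ for $g\ne1$, where $c>0$ is large. By Lemma~\ref{transfer} and Proposition~\ref{admiss}, $\ell$ is a symmetric length function exponentially distorted on $H$. It dominates $\varphi_H\circ\Phi$ by Lemma~\ref{equiv}, and it is dominated by $\varphi_H\circ\Phi$ by (A).

\smallskip
(C) The criterion follows from (A) and (B). Suppose that $H$ lies in the nilradical. We may use the model of Proposition~\ref{exmodel}. Then $\Phi|_H$ is a proper homomorphism onto a closed subgroup of $N$. By Malcev's theorem, a closed subgroup of a simply connected nilpotent Lie group is cocompact in some closed connected subgroup \cite[Chapter~II]{Ra}. Applying \eqref{nilp} to that connected subgroup, we get $f_1(|h|_H)\simeq f_1(|\xi(\Phi(h))|)$. Since $N$ acts unipotently on $\fr u$, we have $\fr e_H=0$, and the second term of \eqref{phi} gives the required estimate.
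\end{proof}

\begin{exm}
Let $G$ be a connected linear complex Lie group. It is a semidirect product of a simply connected solvable group and a complex reductive group. Moving the vector part of the connected centre of the reductive factor to the solvable factor, we see that $G$ is split. Let $H$ be a normal integral subgroup between the exponential and nilpotent radicals. Then $I_H=\varnothing$, $\fr e_H=0$ and $M_H=H$, so
$$
\varphi_H\simeq|uH|_{U/H}+\log(1+|\xi|)+\sum_i\kappa_i ,
$$
and the distortion is strict by Part~(C). This is the main theorem of \cite{Ar}, written in nilshadow coordinates.
\end{exm}

\begin{exm}
All three rates of growth occur already for solvable linear complex groups. Let $G=\CC^2\rtimes\CC^2$, where $(s,t)$ acts by $(x_1,x_2)\mapsto(e^sx_1,e^tx_2)$, and let $H$ be the $s$-axis. Then $U=\CC^4$ with coordinates $(x_1,x_2,s,t)$. The ideal $\fr e_H$ is the $x_1$-axis and $\fr m_H=\{t=0\}$. Hence
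$$
\varphi_H\simeq|t|+\log(1+|s|+|x_2|)+\log(1+\log(1+|x_1|)).
$$
\end{exm}

\begin{exm}
If $G$ is simple and non-compact with finite centre, then $\varphi_H$ is equivalent either to $|\cdot|_G$ or to $\log(1+|\cdot|_G)$. The first case occurs exactly when all eigenvalues of the elements of $\Ad H$ have modulus $1$. Take $G=\mathrm{SL}_3(\CC)$ and
$$
H=\{\mathrm{diag}(a,a,a^{-2})(1+tE_{12}):\ a\in\CC^\times,\ t\in\CC\}\cong\CC^\times\times\CC .
$$
Then $\varphi_H(1+tE_{12})\simeq f_2(|t|)$, while $|1+tE_{12}|_H\simeq|t|$. So no length function on $G$ is strictly exponentially distorted on $H$. Thus strictness cannot be added to Part~(B) in general.
\end{exm}

\begin{exm}
Let $G$ be the universal covering group of $\mathrm{SL}_2(\R)$ and $q$ the translation number. The map $(q,\Ad)\colon G\to\R\times\mathrm{PSL}_2(\R)$ is a model, and the maximal length function is equivalent to
$$
a(|q(g)|)+b(\log\|\Ad g\|).
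$$
Here $a(t)=t$ if $q$ vanishes on $H$, and $a=f_1$ otherwise. Likewise $b(t)=t$ if $\Ad H$ contains no hyperbolic element, and $b=f_1$ otherwise. For a hyperbolic one-parameter subgroup we get $|q(g)|+\log(1+\log\|\Ad g\|)$. So the centre remains undistorted, although the normal closure of $H$ is the whole group.
\end{exm}

The next proposition extends the comparison result of \cite{Ar} to arbitrary pairs of subgroups.

\begin{pr}\label{compare}
Let $H$ and $H'$ be compactly generated closed subgroups of $G$. Then $\varphi_{H'}\circ\Phi\lesssim\varphi_H\circ\Phi$ if and only if
$$
I_H\subset I_{H'},\qquad\fr e_H\subset\fr e_{H'},\qquad\fr m_H\subset\fr m_{H'} .
$$
In particular, the triple $(I_H,\fr e_H,\fr m_H)$ is a complete invariant of the equivalence class of the maximal length function.
\end{pr}
\begin{proof}
Sufficiency is clear from \eqref{phi}. For necessity, note that $\varphi_H$ and $\varphi_{H'}$ are equivalent to length functions on $\Gamma=\Phi(G)C$. So $\varphi_{H'}\lesssim\varphi_H$ on all of $\Gamma$. Restriction to the groups $S_i$ gives $I_H\subset I_{H'}$.

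For $\xi\ne0$ consider $\varphi_H(\exp(t\xi)\,\tau(\exp t\xi))$ as $t\to+\infty$. It grows like a positive power of $t$ if $\xi\notin\fr m_H$, like $\log t$ if $\xi\in\fr m_H\setminus\fr e_H$, and like $\log\log t$ if $\xi\in\fr e_H$. The same holds for $H'$, and the other two inclusions follow.
\end{proof}

\begin{rem}
The proofs of Parts~(A) and~(B) do not use that $H$ is closed. They apply to any continuous homomorphism from a compactly generated locally compact group $H$ to $G$, with distortion measured by $|\cdot|_H$. This covers all integral subgroups and all finitely generated subgroups of $G$.
\end{rem}

\begin{rem}
Exponential distortion on $H$ cannot be tested on the cyclic subgroups of $H$, which is why Step~3 uses the closure of $\theta(H)$. The following example adapts a construction of Bass \cite{Ba}.

Let $G=\mathrm{SL}_2(\R)\times(\CC^2\rtimes\mathrm{SU}(2))$. Choose free generators $a_1,a_2$ of a discrete free subgroup of $\mathrm{SL}_2(\R)$, free generators $k_1,k_2$ of a free subgroup of $\mathrm{SU}(2)$, and a non-zero $v\in\CC^2$. Let $H$ be the discrete subgroup generated by $(a_1,0,k_1)$ and $(a_2,v,k_2)$. The linear part of a non-trivial element of $H$ has no eigenvalue $1$ on $\CC^2$, so every element of $H$ fixes a point there. Hence the length function $(a,\xi,k)\mapsto|\xi|$ is bounded on each cyclic subgroup of $H$.

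The two generators have no common fixed point, so the orbits of $H$ in $\CC^2$ are unbounded and $\fr m_H=\CC^2$. By Theorem~\ref{main}(A), this length function is not exponentially distorted on $H$.
\end{rem}

\end{document}
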